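# The critical fractional Dirichlet problem in contractible domains: every order and arbitrary multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $N\ge2$ and $s\in(0,1)$ we construct domains diffeomorphic to a ball in which the critical Dirichlet problem for $(-\Delta)^s$ has arbitrarily many nondegenerate positive solutions. This includes the case $N=2$, $s>1/2$, excluded by the theorem of Mosconi, Shioji and Squassina. Any smooth bounded domain acquires such solutions after a deformation supported near one boundary point. Positive solutions also exist in arbitrarily small smooth perturbations of suitable convex domains.

## 1. Introduction

Let $N\ge 2$ and $0<s<1$, and put
$$\alpha=N+2s>2,\qquad \mu=N-2s,\qquad p=\alpha/\mu .$$
We study
$$(-\Delta)^su=u^p,\quad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^N\setminus\Omega. \tag{P}$$
Solutions are weak solutions in $X_\Omega=\{u\in\dot H^s(\mathbb R^N):u=0\text{ a.e. outside }\Omega\}$. A solution is *nondegenerate* if the equation $(-\Delta)^sv=pu^{p-1}v$ in $\Omega$ has no nonzero solution $v\in X_\Omega$.

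### Previous results

Problem (P) has no solution in smooth bounded star-shaped domains [11, 16]. It has solutions in domains with small holes [19, 13]. An analogue of the Bahri–Coron theorem [2] is known for the spectral fractional Laplacian [1].

For contractible domains, the best result I know is due to Mosconi, Shioji and Squassina [14]. Assume that
$$N\ge3,\qquad\text{or}\qquad N=2\ \text{ and }\ s\le \tfrac12,$$
and let $0<R_0<R_1<R_2<R_3$. They prove that, for sufficiently small $\delta$, (P) has at least one solution in every smooth domain $\Omega\subset B_{R_3}\setminus B_{R_0}$ with
$$\overline\Omega\cap\{x'=0,\ x_N\ge0\}=\emptyset,\qquad \Omega\supset\{R_1\le|x|\le R_2\}\setminus\{|x'|<\delta,\ x_N\ge0\}. \tag{1.1}$$
This is a fractional version of results of Dancer, Ding and Passaseo [6, 9, 15] for $s=1$, $N\geq 3$. In that local case Passaseo also proved multiplicity.

The method of [14] cuts a tunnel of small capacity through an annulus. It cannot work for $N=2$, $s>1/2$, where segments have positive capacity.

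### New results

The following statements hold for all $N\ge2$ and all $s\in(0,1)$.

**Theorem 1.** Let $D\subset\mathbb R^N$ be a smooth bounded domain, $\mathcal U$ an open set meeting $\partial D$, and $m\in\mathbb N$. There are a diffeomorphism $\Phi$ of $\mathbb R^N$, equal to the identity outside a compact subset of $\mathcal U$, and a number $\delta_0>0$ with the following property. Problem (P) has at least $m$ nondegenerate solutions in $\Phi(D)$, and also in every open set that differs from $\Phi(D)$ only within distance $\delta_0$ of $\partial\Phi(D)$.

**Corollary 2.**

(a) For all $R_0<R_1<R_2<R_3$, all $\delta>0$ and all $m$, there is a smooth domain $\Omega\subset B_{R_3}\setminus B_{R_0}$, diffeomorphic to a ball and satisfying (1.1), in which (P) has at least $m$ nondegenerate solutions.

(b) There is a bounded domain, homeomorphic to a ball and smooth except at one boundary point, in which (P) has infinitely many solutions.

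**Theorem 3.** For all $m,n\in\mathbb N$ and $\eta>0$ there are a smooth bounded convex domain $D$ of inradius $1$ and a diffeomorphism $\Phi$ with $\|\Phi-\mathrm{id}\|_{C^n(\mathbb R^N)}<\eta$ such that (P) has at least $m$ solutions in $\Phi(D)$.

Bounded contractible domains in $\mathbb R$ are intervals, so the range $N\ge2$ is optimal. I do not claim that *every* domain satisfying (1.1) carries a solution when $N=2$ and $s>1/2$.

### Method

We place a long chain of bubbles on the axis of a straight tube. The Green function of the tube decays only polynomially, so the heavy middle of the chain can support its light ends. This gives chains that are almost in equilibrium. A small deformation of the wall removes the remaining error (§§3–5). We then make a solution nondegenerate by adding small balls to the domain (§6), and attach copies of the resulting set to $D$ (§7).

The equilibrium conditions and the reduction follow the usual bubbling scheme [3, 8]. The use of a large number of bubbles as a parameter is familiar from [20]. Lemma 5 is a uniform version of the fractional Hadamard formula, cf. [10]. Section 6 is in the spirit of the genericity arguments of [18].

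## 2. Notation and standard facts

Let $J(x)=c_{N,s}|x|^{-\alpha}$ be the kernel of $(-\Delta)^s$, and let $\Gamma(x)=c|x|^{-\mu}$ be its fundamental solution. We write $G_\Omega$ for the Green function, extended by zero, and also for the Green operator. Put
$$H_\Omega(x,z)=\Gamma(x-z)-G_\Omega(x,z),\qquad \tau_\Omega=G_\Omega1,\qquad d=\operatorname{dist}(\cdot,\Omega^c).$$
Outside the support of $v$ we set $Pv=J*v=-(-\Delta)^sv$.

**(F1)** [4, 5] Let $\Omega\subset\Omega'$ be open, with $\Omega$ satisfying a uniform exterior cone condition. For $x\in\Omega$,
$$G_{\Omega'}(x,x')-G_\Omega(x,x')=\int_{\Omega'\setminus\Omega}P_\Omega(x,z)G_{\Omega'}(z,x')\,dz.$$
Here $P_\Omega(x,z)=\int G_\Omega(x,\zeta)J(\zeta-z)\,d\zeta$, and $\int_{\Omega^c}P_\Omega(x,z)\,dz\le1$. In particular
$$\|G_{\Omega'}-G_\Omega\|_{L^\infty\to L^\infty}\le\sup_{\Omega'\setminus\Omega}\tau_{\Omega'}.$$

**(F2)** [5] A nonnegative function $h$ that is $s$-harmonic in $B(x,2r)$ satisfies Harnack's inequality in $B(x,r)$, and $|\nabla^jh(x)|\le C_jr^{-j}h(x)$.

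**(F3)** ([17, Theorem 1.2], applied after truncating $v$.) If $(-\Delta)^sv=f$ in $\Omega\cap B(x,2r)$ and $v=0$ in $B(x,2r)\setminus\Omega$, then
$$\|v/d^s\|_{C^{s/2}(\Omega\cap B(x,r))}\le C\Big(\|f\|_\infty+\|v\|_{L^\infty(B(x,2r))}+\int\frac{|v(z)|\,dz}{(1+|z-x|)^{\alpha}}\Big).$$
The constant depends only on $N,s,r$ and local $C^2$ bounds for $\partial\Omega$.

Consequently, for smooth bounded $\Omega$, the operator $G_\Omega$ is compact from $L^\infty$ into the Banach space $E(\Omega)=\{v\in C(\overline\Omega):\sup|v|/d^s<\infty\}$. By Hopf's lemma, $G_\Omega f\asymp d^s$ if $f\ge0$ is bounded and nonzero in $\Omega$.

**(F4)** [7] Let $U=c(1+|x|^2)^{-\mu/2}$ be the standard bubble, so that $U=\Gamma*U^p$. The bounded solutions of $(-\Delta)^sZ=pU^{p-1}Z$ in $\mathbb R^N$ are the linear combinations of $\frac\mu2U+x\cdot\nabla U$ and the $\partial_jU$.

**(F5)** [12, Theorem 1.2] If $v\in L^2(\mathbb R^N)$, and both $v$ and $(-\Delta)^sv$ vanish on a nonempty open set, then $v=0$.

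## 3. The Green function of a tube

Write $x=(t,y)\in\mathbb R\times\mathbb R^{N-1}$ and $\mathbf t=(t,0)$. Let
$$T=\{|y|<1\},\qquad G=G_T,\qquad g(t)=G(0,\mathbf t),\qquad \omega(t)=(1+t^2)^{-\alpha/2}.$$
We will often use the inequality $\omega*\omega\le C\omega$.

**Lemma 4.**

(a) For $z=(t,y)\in T$ we have $G(0,z)\ge c\,\omega(t)(1-|y|)^s$. If $|z|\ge1/8$, then $G(0,z)\le C\omega(t)$.

(b) The limit $M(t)=\lim_{|y|\uparrow1}G(0,(t,y))/(1-|y|)^s$ exists. It is smooth and even, with $M\asymp\omega$ and $|M^{(j)}|\le C_jM$.

(c) The even function $g$ is strictly decreasing on $(0,\infty)$, and $|g'(t)|\le Cg(t)/t$ for $t\ge1$. The Fourier transform $\widehat M$ is smooth and positive on $\mathbb R\setminus\{0\}$.

*Proof.* (a) For $\ell\ge1$ let $\omega_\ell(t)=\omega(t/\ell)$ and $V=\omega_\ell(t)1_{\{|y|<2\}}$. In $T$,
$$(-\Delta)^sV\ge c\,\omega_\ell(t)-C\int_0^\infty|2\omega_\ell(t)-\omega_\ell(t+r)-\omega_\ell(t-r)|\min(r^{-1-2s},r^{-\alpha})\,dr,$$
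where the first term comes from integrating over $\{|y|\ge2\}$.

For $r\le(\ell+|t|)/2$ the second difference is at most $C\ell^{-1}\omega_\ell(t)\min(r^2,r)$. The remaining $r$ contribute at most $C\ell^{1-\alpha}\omega_\ell(t)$. Since $\alpha>2$, the integral is $O(\omega_\ell(t)/\ell)$.

Fix $\ell$ large. The maximum principle on an exhaustion of $T$ gives
$$\int G(z,(t',y'))\,\omega(t')\,dt'dy'\le C\omega(t).$$
Harnack's inequality for $G(z,\cdot)$ near $0$ now gives the upper bound.

The lower bound is clear for $|z|\le1/2$. Otherwise choose a ball $B\subset T$ of radius $1/8$ containing $z$, with $\tau_B(z)\ge c(1-|y|)^s$. By (F1),
$$G(z,0)\ge\int_{B(0,1/4)}P_B(z,\zeta)G(\zeta,0)\,d\zeta\ge c\,\tau_B(z)|z|^{-\alpha}.$$

(b) The existence of $M$ and the bounds $M\asymp\omega$ follow from (a) and (F3). For the derivatives, apply (F2) to $x\mapsto G(x,z)/(1-|y|)^s$, let $|y|\uparrow1$, and use translation invariance.

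(c) The function $G(0,\cdot)$ is the occupation density of the process $(\xi_{S_v},\xi'_{S_v})$ up to its exit time $\mathsf e$ from $T$. Here $\xi$ and $\xi'$ are Brownian motions in $\mathbb R$ and $\mathbb R^{N-1}$, $S$ is the $s$-stable subordinator, and the three are independent. The time $\mathsf e$ does not depend on $\xi$. Hence, for $0\le\psi\in C_c(\{|y|<1\})$ and $t\ne0$,
$$\int G(0,(t,y))\psi(y)\,dy=\mathbb E\int_0^{\mathsf e}(4\pi S_v)^{-1/2}e^{-t^2/(4S_v)}\psi(\xi'_{S_v})\,dv .$$
The right side is a completely monotone function of $t^2$, and this property passes to pointwise limits. By Bernstein's theorem, both $g$ and $M$ have the form $\int e^{-\lambda t^2}d\nu(\lambda)$ with nonzero positive measures $\nu$. Since $g$ and $M$ decay, these measures have no atom at $0$.

It follows that $g'<0$ on $(0,\infty)$ and $|tg'(t)|\le Cg(t/2)$. By (a), $g(t/2)\le Cg(t)$ for $t\ge1$. Finally,
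$$\widehat M(\xi)=\int\sqrt{\pi/\lambda}\,e^{-\xi^2/(4\lambda)}d\nu(\lambda),$$
which is positive and smooth for $\xi\ne0$. ∎

For a smooth function $a$ on $\mathbb R$, let $T_a=\{|y|<1+a(t)\}$ and $G_a=G_{T_a}$. On the diagonal, differences of Green functions are defined by continuity.

**Lemma 5.** There is $c_*>0$ such that, whenever $\|a\|_{C^2}\le\eta$,
$$(G_a-G)(\mathbf t,\mathbf t')=c_*\int M(t-r)M(t'-r)a(r)\,dr+\mathcal E(t,t'),$$
$$|\mathcal E|+|\partial_t\mathcal E|\le o(\eta)\,\omega(t-t')\qquad(\eta\to0),$$
uniformly in $a,t,t'$.

*Proof.* Let $T^-=T_{-\eta}$, with Green function $G^-$. For $z=(r,y)$ put $d_a(z)=1+a(r)-|y|$. In $T_a$ this equals $(1+O(\eta))\operatorname{dist}(z,\partial T_a)$.

*Boundary behaviour.* We have $G_a\le G_{2T}$. By Lemma 4 and scaling, $G_{2T}(\mathbf t,z)\asymp\omega(t-r)$ for $1/4\le|y|\le3/2$. The tail integral of $G_{2T}(\mathbf t,\cdot)$ in (F3), centred at such a point $z$, is also $O(\omega(t-r))$. Hence $G_a(\mathbf t,\cdot)/d^s$ has $C^{s/2}$ norm at most $C\omega(t-r)$ near boundary points with first coordinate $r$.

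In particular, $G_a(\mathbf t,\cdot)\le C\eta^sG_{2T}(\mathbf t,\cdot)$ on $T_a\setminus T^-$. Applying (F1) to $T^-\subset T_a$ and to $T^-\subset 2T$, we obtain
$$0\le (G_a-G^-)(\mathbf t,\cdot)\le C\eta^sG_{2T}(\mathbf t,\cdot).$$
The same holds for $a=0$. Thus $|G_a-G|(\mathbf t,z)\le C\eta^s\omega(t-r)$ on $|y|=1-\sqrt\eta$, where $d_a^s=(1+o(1))\eta^{s/2}$. Together with the Hölder bounds, this gives, uniformly,
$$G_a(\mathbf t,z)=(1+o(1))M(t-r)\,d_a(z)^s\qquad\text{for }z\in T_a,\ |y|\ge1-\sqrt\eta. \tag{3.1}$$

*The Poisson kernel.* Suppose $\varrho=|y|-1+\eta\in(0,2\eta)$. We claim that
$$P_{T^-}(\mathbf t,z)=(c_1+o(1))M(t-r)\varrho^{-s},\qquad c_1=\int(\xi_N-1)_+^sJ(\xi)\,d\xi. \tag{3.2}$$
Split the integral defining $P_{T^-}$ at $|\zeta-z|=\sqrt\eta/2$. In the inner part, use (3.1) for $G^-$ and substitute $\zeta=z+\varrho\xi$. Dominated convergence, with majorant $C|\xi|^{s-\alpha}1_{\{|\xi|\ge1\}}$, gives the stated term. By the bounds above, the outer part is at most $C\eta^{-s/2}\omega(t-r)=o(1)\varrho^{-s}\omega(t-r)$. This proves (3.2).

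*Conclusion.* Insert (3.1) and (3.2) in (F1). The integral $\int_0^b\varrho^{-s}(b-\varrho)^sd\varrho$ is a constant multiple of $b$, so
$$(G_a-G^-)(\mathbf t,\mathbf t')=(c_*+o(1))\int M(t-r)M(t'-r)(\eta+a(r))\,dr .$$
Subtracting the same formula for $a=0$ gives the bound for $\mathcal E$.

The function $(G_a-G^-)(\cdot,\mathbf t')$ is nonnegative and $s$-harmonic in $T^-$. Therefore (F2) and Lemma 4(b) give $|\partial_t^2\mathcal E|\le C\eta\,\omega(t-t')$. Interpolation on unit intervals gives the bound for $\partial_t\mathcal E$. ∎

## 4. Balanced chains

Let $H_0=H_T(0,0)>0$ and
$$\beta(h)=H_0-2\sum_{n\ge1}g(nh).$$
By Lemma 4, $\beta$ increases continuously and strictly from $-\infty$ to $H_0$ on $(0,\infty)$. Let $h_0$ be its zero.

A *chain* consists of points $t_1<\dots<t_k$ with $t_{i+1}-t_i\ge h_0$, together with weights $\Lambda_i>0$. For an open set $\Omega$ containing the points $\mathbf t_i$, define
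$$\mathcal R_i(t)=\sum_{j\ne i}\Lambda_jG_\Omega(\mathbf t,\mathbf t_j)-\Lambda_iH_\Omega(\mathbf t,\mathbf t_i),\qquad w(t)=\sum_j\Lambda_jM(t-t_j).$$
The *force* on the chain is
$$F(\Omega)=\Big(\frac{\mathcal R_i(t_i)}{w(t_i)},\frac{\mathcal R_i'(t_i)}{w(t_i)}\Big)_{i=1}^k\in\mathbb R^{2k}.$$
We use the maximum norm on $\mathbb R^{2k}$.

**Lemma 6.** There are chains for which $|F(T)|$ is arbitrarily small.

*Proof.* Fix $\bar h>\max(h_0,1)$. Below, $o(1)$ refers to $L\to\infty$ with $\bar h$ fixed, and is uniform in $i$. Put
$$\sigma(t)=e^{-|t|/L},\qquad g_L=\min(g,g(L)),\qquad f=g_L*\sigma .$$
By Lemma 4, $|g_L'|\le Cg_L/L$ and $\|g_L\|_1=o(1)$.

The even function $f/\sigma$ is $o(1)$ at $t=0$, and its logarithm is $2/L$-Lipschitz. It tends to infinity as $|t|\to\infty$, because $f$ decays only polynomially. Define $h(t)\ge h_0$ by
$$h(t)\,\beta(h(t))=f(t)/\sigma(t).$$
For large $L$ there is a first $t_*>0$ with $h(t_*)=\bar h$. Put $t_1=-t_*$ and $t_{i+1}=t_i+h(t_i)$, stopping when $t_k\le t_*<t_{k+1}$. Set
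$$h_i=h(t_i),\qquad \Lambda_i=h_i\sigma(t_i)\qquad(1\le i\le k).$$

On $[-t_*,t_*]$ the function $h$ varies by $o(1)$ over bounded distances. So for each fixed $n\in\mathbb Z$,
$$\begin{aligned}&t_{i+n}-t_i=nh_i+o(1),\quad \Lambda_{i+n}/\Lambda_i=1+o(1)&&\text{if }1\le i+n\le k,\\ &h_i=\bar h+o(1)&&\text{otherwise.}\end{aligned} \tag{4.1}$$

*Far interactions.* The logarithms of $g_L$ and $\sigma$ are $C/L$-Lipschitz, so
$$\sum_j\Lambda_jg_L(t_i-t_j)=(1+o(1))\int_{t_1}^{t_{k+1}}g_L(t_i-r)\sigma(r)\,dr .$$
The integral over the rest of $\mathbb R$ is at most $\sigma(t_*)\|g_L\|_1=o(\Lambda_i)$. The term $j=i$ is also $o(\Lambda_i)$. Since $f(t_i)=\beta(h_i)\Lambda_i$, we get
$$\sum_{j\ne i}\Lambda_jg_L(t_i-t_j)=(\beta(h_i)+o(1))\Lambda_i .$$
Since $|g'(t)|\le Cg_L(t)/L$ for $|t|>L$, we also get
$$\sum_{|t_i-t_j|>L}\Lambda_j|g'(t_i-t_j)|=o(\Lambda_i).$$

*Near interactions.* The function $g-g_L$ is supported in $[-L,L]$. For $|t_i-t_j|\le L$ we have $\Lambda_j/\Lambda_i\le e\bar h/h_0$. Thus the term $j=i+n$ of each remaining sum, divided by $\Lambda_i$, is at most $C(\bar h)|n|^{-\alpha}$. Dominated convergence and (4.1) give
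$$\frac{\mathcal R_i(t_i)}{\Lambda_i}=\beta(h_i)-H_0+{\sum}'g(nh_i)+o(1),\qquad \frac{\mathcal R_i'(t_i)}{\Lambda_i}=-{\sum}'g'(nh_i)+o(1).$$
Here $\sum'$ runs over $n\neq0$ with $1\le i+n\le k$. The derivative of $H_T$ does not appear because it vanishes by symmetry.

If the sums ran over all $n\ne0$, both main terms would vanish. By (4.1), the missing terms total at most $C\bar h^{-\alpha}+o(1)$, with $C$ independent of $\bar h$. Since $w(t_i)\ge M(0)\Lambda_i$, it suffices to take $\bar h$ large and then $L$ large. ∎

The next lemma cancels small forces by moving the wall. Its constants do not depend on the chain.

**Lemma 7.** There are constants $\eta_0>0$ and $C_n$, depending only on $N$, $s$ and $n$, with the following property. For each chain there is a linear map $\mathbb R^{2k}\ni b\mapsto a_b\in C_c^\infty(\mathbb R)$ such that $\|a_b\|_{C^n}\le C_n|b|$ for all $n$, and
$$|F(T_{a_b})-F(T)-b|\le\eta/4\qquad\text{whenever }|b|\le\eta\le\eta_0 .$$

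*Proof.* Write $\mathsf jf=(f,f')$, and let $e_0,e_1$ be the standard basis of $\mathbb R^2$. Given $\kappa>0$, we first find $\psi_0,\psi_1\in C_c^\infty(\mathbb R)$ such that $f_l=c_*M*\psi_l$ satisfies
$$|\mathsf jf_l(0)-e_l|\le\kappa,\qquad|\mathsf jf_l(t)|\le\kappa\,\omega(t)\quad\text{for }|t|\ge h_0. \tag{4.2}$$

Choose real Schwartz functions $q_l$ with $\mathsf jq_l(0)=e_l$ and $\widehat{q_l}\in C_c^\infty(\mathbb R\setminus\{0\})$. For small $\lambda$, the functions $\lambda^lq_l(t/\lambda)$ satisfy (4.2) with $\kappa/2$. By Lemma 4(c) they have the form $c_*M*\psi_l$ with $\psi_l$ Schwartz. Truncating $\psi_l$ smoothly and far from the origin gives (4.2), since $|\mathsf jM|\le C\omega$.

Now define
$$a_b(r)=\frac1{w(r)}\sum_{j,l}w(t_j)\,b_{jl}\,\psi_l(r-t_j).$$
We have $|w^{(n)}|\le C_nw$, and the supports of the summands have bounded overlap. Hence $\|a_b\|_{C^n}\le C_n|b|$. By Lemma 5, the $i$th block of $F(T_{a_b})-F(T)$ equals
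$$\frac{\mathsf j[c_*M*(wa_b)](t_i)}{w(t_i)}+o(\eta)=\sum_{j,l}\frac{w(t_j)}{w(t_i)}\,b_{jl}\,\mathsf jf_l(t_i-t_j)+o(\eta),$$
uniformly over all chains.

Since the points are $h_0$-separated, $\sum_j\omega(t_i-t_j)\omega(t_j-t_n)\le C\omega(t_i-t_n)$. Therefore $\sum_j\omega(t_i-t_j)w(t_j)\le Cw(t_i)$. So the block differs from $b_i$ by at most $C\kappa\eta+o(\eta)$, with $C$ independent of $\kappa$. Choose $\kappa$ small, and then $\eta_0$ small. ∎

Fix $\eta\le\eta_0$. By Lemma 6, fix a chain with $|F(T)|\le\eta/8$. Take $R$ so large that the $t_i$ and the supports of all $a_b$ lie in $[-R/2,R/2]$.

Suppose that $|b|\le\eta$ and that a smooth bounded open set $\Omega$ coincides with $T_{a_b}$ in the slab $\{|t|<R\}$. Compare each of the two sets with their common part in the slab. By (F1) and (F2), $|F(\Omega)-F(T_{a_b})|\le CR^{-\mu}$, where $C$ depends only on the chain. After enlarging $R$, every such $\Omega$ therefore satisfies
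$$|F(\Omega)-b|\le\eta/2. \tag{4.3}$$

## 5. From chains to solutions

Fix a chain and a large ball $\mathcal B$. Let $\mathcal O$ be the class of smooth open sets $\Omega\subset\mathcal B$ that are invariant under $y\mapsto-y$ and contain all the balls $B(\mathbf t_i,1/2)$. For $\varepsilon>0$ define $\lambda_i$ by $\lambda_i^{\mu/2}\int U^p=\varepsilon\Lambda_i$, and put
$$U_i(x)=\lambda_i^{-\mu/2}U\big((x-\mathbf t_i)/\lambda_i\big),\qquad W=\sum_iU_i .$$

**Proposition 8.** For small $\varepsilon$ there is a map $F_\varepsilon:\mathcal O\to\mathbb R^{2k}$ with the following properties.

1. $F_\varepsilon\to F$ uniformly on $\mathcal O$ as $\varepsilon\to0$.
2. $F_\varepsilon(\Omega)$ depends continuously on $G_\Omega$ in the operator norm of $L^\infty(\mathcal B)$.
3. If $F_\varepsilon(\Omega)=0$, then (P) has a solution with $u\le2W$, and with $u\ge U_i/2$ on each $B(\mathbf t_i,\lambda_i)$.

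*Proof.* We work with continuous functions on $\overline{\mathcal B}$ that are even in $y$, with the norm $\|\phi\|=\sup|\phi|/W$. All limits are taken as $\varepsilon\to0$, with $\Omega\in\mathcal O$ varying arbitrarily. We use the rescalings
$$\tilde\phi^i(x)=\lambda_i^{\mu/2}\phi(\mathbf t_i+\lambda_ix),\qquad \check f^i(x)=\lambda_i^{\alpha/2}f(\mathbf t_i+\lambda_ix).$$

By (F1) and (F2), $H_\Omega(x,z)$ and its $x$-derivatives are uniformly bounded for $x\in B(\mathbf t_i,1/4)$ and all $z$. They are $s$-harmonic in $z\in\Omega$, so they are also equicontinuous in $z$ near each $\mathbf t_j$.

*Step 1: the Green operator.* Suppose $|f|\le CW^p$. Then $|f|\le C\sum U_j^p$, so $\|G_\Omega f\|\le C$. Moreover:

- (a) if $\check f^i\to f_\infty$ locally weak-$*$, then $\widetilde{G_\Omega f}^{\,i}\to\Gamma*f_\infty$ locally uniformly;
- (b) if $\check f^i\to0$ locally uniformly for every $i$, then $\|G_\Omega f\|\to0$.

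Indeed, direct integration gives $\Gamma*(U^p1_{\{|x|>A\}})\le CA^{-2s}U$ for $A\geq1$. So the part of $f$ outside $\bigcup_j B(\mathbf t_j,A\lambda_j)$ contributes at most $CA^{-2s}W$. Statement (b) follows. In (a), the other balls and the kernel $H_\Omega$ contribute $O(\varepsilon^2)$ after rescaling, and convolution with $\Gamma$ is locally compact.

*Step 2: the linear problem.* Let $Z_0=\frac\mu2U+x\cdot\nabla U$ and $Z_1=\partial_tU$. Choose $Y_0,Y_1\in C_c^\infty(B(0,1))$, even in $y$, with $\int Y_lZ_{l'}=\delta_{ll'}$. Put
$$Y_{il}=\lambda_i^{-\alpha/2}Y_l\big((\cdot-\mathbf t_i)/\lambda_i\big),\qquad u_0=G_\Omega\sum_i U_i^p.$$
Then $0\le u_0\le W$, and $\tilde u_0^i\to U$ by (a). We claim that the problem
$$\phi-G_\Omega\Big(pu_0^{p-1}\phi+\sum c_{il}Y_{il}\Big)=h,\qquad\int\phi\,Y_{il}=0 \tag{5.1}$$
has a unique solution $(\phi,c)$, and that $\|\phi\|+|c|\le C\|h\|$.

The problem is Fredholm of index zero, so it suffices to prove the estimate. Suppose that $\|\phi\|+|c|=1$ and $\|h\|\to0$ along a sequence. Pass to a subsequence on which $c\to c^\infty$ and each $\tilde\phi^i$ converges locally weak-$*$. By (a) the convergence is locally uniform, and the limit satisfies
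$$|\phi_\infty|\le U,\qquad\phi_\infty=\Gamma*\Big(pU^{p-1}\phi_\infty+\sum_lc^\infty_{il}Y_l\Big).$$
Testing with $pU^{p-1}Z_l$ gives $c^\infty_{il}=0$. Then (F4), evenness in $y$ and the orthogonality conditions give $\phi_\infty=0$. By (b), $\|\phi\|\to0$. This is a contradiction.

*Step 3: the nonlinear problem.* In (5.1) take
$$h=G_\Omega\Big[(u_0+\phi)_+^p-pu_0^{p-1}\phi-\sum U_i^p\Big].$$
At $\phi=0$ this has norm $o(1)$, by (b). On the ball $\|\phi\|\le r\le 1$ its Lipschitz constant in $\phi$ is at most $Cr^{\min(1,p-1)}$.

The contraction principle gives $(\phi,c)$, depending continuously on $G_\Omega$, with $\|\phi\|+|c|=o(1)$. The function $u=u_0+\phi$ satisfies
$$u=G_\Omega\rho,\qquad\rho=u_+^p+\sum c_{il}Y_{il}.$$
Local Hölder estimates for Riesz potentials, iterated, show that $u$ and $\rho$ are $C^1$ in $\Omega$. We have $|\rho|\le C\sum U_j^p$ and $\check\rho^i\to U^p$. Therefore
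$$\varepsilon^{-1}\rho\rightharpoonup\sum_j\Lambda_j\delta_{\mathbf t_j}, \tag{5.2}$$
with bounded total variation. Away from the points $\mathbf t_j$ we have $u=O(\varepsilon)$ and $\rho=O(\varepsilon^p)$.

*Step 4: the reduced equations.* Put $\mathcal D_{i0}=\frac\mu2+(x-\mathbf t_i)\cdot\nabla$ and $\mathcal D_{i1}=\partial_t$, and define
$$Q_{il}=\int(c_{i0}Y_{i0}+c_{i1}Y_{i1})\,\mathcal D_{il}u .$$
Integration by parts shows that $Q_{il}$ is continuous in $(\phi,c)$. Since $\tilde u^i\to U$ locally uniformly, it also shows that
$$(Q_{i0},\lambda_iQ_{i1})=(I+o(1))(c_{i0},c_{i1}).$$
Thus $Q=0$ implies $c=0$. In that case $u=G_\Omega u_+^p$ solves (P) and satisfies the bounds in property 3.

It remains to compute $Q$. Write $\mathcal D=\mathcal D_{il}$, and let $X$ be its vector field. Let $\chi$ be a fixed cutoff, equal to $1$ near $\mathbf t_i$, supported in $B(\mathbf t_i,1/4)$ and vanishing near the other points of the chain.

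Since $N/(p+1)=\mu/2$, we have $u_+^p\mathcal Du=\operatorname{div}(Xu_+^{p+1})/(p+1)$. Hence
$$Q_{il}=\int\chi\rho\,\mathcal Du+O(\varepsilon^{p+1}).$$
The kernel $\mathcal D_x\Gamma(x-z)$ is antisymmetric in $(x,z)$, because $\Gamma$ is even and homogeneous of degree $-\mu$. Symmetrizing the principal value integral gives
$$\int\chi\rho\,\mathcal Du=\iint\Big[\tfrac12(\chi(x)-\chi(z))\mathcal D_x\Gamma(x-z)-\chi(x)\mathcal D_xH_\Omega(x,z)\Big]\rho(x)\rho(z)\,dx\,dz .$$
The first kernel is $O(|x-z|^{-\mu})$ and vanishes near each $(\mathbf t_j,\mathbf t_j)$. By (5.2) and the bound on $\rho$ away from the points,
$$\varepsilon^{-2}Q_{i0}=\tfrac\mu2\Lambda_i\mathcal R_i(t_i)+o(1),\qquad\varepsilon^{-2}Q_{i1}=\Lambda_i\mathcal R_i'(t_i)+o(1).$$
We take the $i$th block of $F_\varepsilon$ to be $(\frac2\mu Q_{i0},Q_{i1})/(\varepsilon^2\Lambda_iw(t_i))$. ∎

**Proof of Theorem 3.** Take $\eta$, the chain and $R$ as in (4.3). Let $D\subset T$ be a smooth bounded convex domain of revolution that coincides with $T$ for $-R<t<(2m-1)R$. For $b=(b^0,\dots,b^{m-1})\in(\mathbb R^{2k})^m$ with $|b|\le\eta$, put
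$$a(t)=\sum_ja_{b^j}(t-2jR),\qquad\Phi_b(t,y)=\big(t,(1+a(t)\vartheta(y))y\big),\qquad\Omega_b=\Phi_b(D).$$
Here $\vartheta\in C_c^\infty(\mathbb R^{N-1})$ is fixed and equals $1$ on the unit ball. Then $\|\Phi_b-\mathrm{id}\|_{C^n}\le C_n\eta$, and $\Phi_b$ is a diffeomorphism if $\eta$ is small.

The map $b\mapsto G_{\Omega_b}$ is continuous in the operator norm. To see this, compare $\Omega_b$ and $\Omega_{b'}$ with their intersection, using (F1) and the uniform bound $\tau_{\Omega_b}\le Cd^s$.

Let $F^j_\varepsilon$ be the map of Proposition 8 for the chain translated by $2jR$. By (4.3), for small $\varepsilon$ the continuous map
$$b\mapsto\big(b^j-F^j_\varepsilon(\Omega_b)\big)_j$$
sends the cube $|b|\le\eta$ into itself. At a Brouwer fixed point, all the $F^j_\varepsilon(\Omega_b)$ vanish. This gives $m$ solutions in $\Omega_b$. They are distinct because they concentrate on different chains. Since $\eta$ can be arbitrarily small, the theorem follows. ∎

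## 6. A nondegenerate solution

A *cluster* is a set $\Omega=\Omega_0\cup B_1\cup\dots\cup B_n$, where $\Omega_0$ is the image of a ball under a diffeomorphism of $\mathbb R^N$, the $B_j$ are round balls with centres $z_j$, and all the closures are disjoint.

Let $u$ be a bounded solution of (P) in a cluster $\Omega$. Then $u\asymp d^s$, so the map $v\mapsto v^p$ is $C^\infty$ from a neighbourhood of $u$ in $E=E(\Omega)$ into $L^\infty$.

For small $\theta\in\mathbb R^n$, let $\Psi_\theta$ fix $\Omega_0$ and dilate each $B_j$ about $z_j$ by the factor $e^{\theta_j}$. Let $\lambda(x)$ be the dilation factor at $x$. Transport functions by $v^\theta(\Psi_\theta x)=\lambda(x)^{-\mu/2}v(x)$. By scale invariance, $v^\theta$ solves (P) in $\Psi_\theta(\Omega)$ exactly when
$$\mathcal F(v,\theta):=v-G_\Omega(v^p+K_\theta v)=0.$$
Here $K_\theta$ is the integral operator on $\Omega$ with kernel
$$(\lambda(x)\lambda(x'))^{\alpha/2}J(\Psi_\theta x-\Psi_\theta x')-J(x-x').$$
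This kernel vanishes when $x$ and $x'$ lie in the same component. It is therefore smooth, and $\mathcal F$ is smooth near $(u,0)$.

Call the pair $(\Omega,u)$ *regular* if $D\mathcal F(u,0):E\times\mathbb R^n\to E$ is onto.

The operator $A=D_v\mathcal F(u,0)=I-G_\Omega(pu^{p-1}\cdot)$ is Fredholm of index zero. Weak solutions of the linearized equation are bounded, so $u$ is nondegenerate if and only if $\ker A=0$. For $v\in\ker A$ put $\ell_v(h)=\int pu^{p-1}vh$. Then
$$\ell_v(G_\Omega f)=\int vf,$$
and the range of $A$ is the common kernel of the functionals $\ell_v$.

Differentiating $K_\theta$, we see that the pair fails to be regular exactly when some nonzero $v\in\ker A$ satisfies
$$\int_{B_j}\Big[v\,\mathcal L_jP(u1_{\Omega\setminus B_j})+u\,\mathcal L_jP(v1_{\Omega\setminus B_j})\Big]=0\quad\text{for all }j, \tag{6.1}$$
where $\mathcal L_j=\frac\alpha2+(x-z_j)\cdot\nabla$.

**Lemma 9.** A regular pair exists.

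*Proof.* Use the domains $\Omega_b$ from the proof of Theorem 3, with $m=1$. Fix a ball $B^*\subset\{t>R\}$, centred on the axis, at positive distance from all of them. Choose increasing finite sets $\mathcal Z_n\subset B^*$, invariant under $y\mapsto-y$, whose union is dense in $B^*$.

Let $\delta_n\le1$ be a positive lower bound for the distances between points of $\mathcal Z_n$ and for their distances to $\partial B^*$. Choose $r_n<\delta_n/4$ with
$$\#\mathcal Z_n\;r_n^N\delta_n^{-\alpha-1}\to0. \tag{6.2}$$

All the sets $\Omega_b\cup\bigcup_{z\in\mathcal Z_n}B(z,r_n)$ lie in one class $\mathcal O$ and satisfy (4.3). So the Brouwer argument applies with a single $\varepsilon$ for all $n$. It gives clusters $\Omega_n$ with solutions $u_n$. These are uniformly bounded, and uniformly bounded below on a fixed small ball.

Suppose that no pair $(\Omega_n,u_n)$ is regular. Take $v_n$ as in (6.1), with $\|v_n\|_\infty=1$. The inequality $|v_n|\le C\,\Gamma*|v_n|$ implies $\|v_n\|_1\ge c>0$. Both sequences are bounded in $H^s$ and supported in a fixed ball. Along a subsequence, $u_n\to u\ne0$ and $v_n\to v\ne0$ in $L^2$. Both limits vanish near $\overline{B^*}$, and $u\ge0$.

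Fix $z\in\bigcup_n\mathcal Z_n$ and write $B=B(z,r_n)$. By (6.2), on $B$ we have
$$P(u_n1_{B^c})=Pu(z)+o(1),\qquad P(v_n1_{B^c})=Pv(z)+o(1),$$
and both functions have bounded gradients there. On $B$ we also have
$$u_n=G_B\big(u_n^p+P(u_n1_{B^c})\big),\qquad v_n=G_B\big(pu_n^{p-1}v_n+P(v_n1_{B^c})\big).$$
The first equation gives $u_n=O(r_n^{2s})$ on $B$. It follows that $u_n=(Pu(z)+o(1))\tau_B$ and $v_n=(Pv(z)+o(1))\tau_B$ there.

Divide (6.1) by $\int\tau_B$ and let $n\to\infty$. This gives $\alpha\,Pu(z)Pv(z)=0$. Since $Pu(z)>0$, the function $Pv$ vanishes on a dense subset of $B^*$, and hence on $B^*$. By (F5), $v=0$. This is a contradiction. ∎

**Proposition 10.** Problem (P) has a nondegenerate solution in some cluster.

*Proof.* Choose a regular pair $(\Omega,u)$ for which $\dim\ker A$ is minimal. Suppose that $0\ne v\in\ker A$. Outside $\overline\Omega$, put $f=Pu>0$ and $\dot f=Pv$.

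*Step 1: adding a small component.* Fix $z\notin\overline\Omega$, and let $S$ be a finite union of balls with disjoint closures. For small $r$, add $z+rS$ to $\Psi_\theta(\Omega)$. Write the unknown on the new part as $r^{2s}V((x-z)/r)$. Problem (P) becomes the following system for $u'\in E$ and $V\in E(S)$:
$$V=G_S\big[P(u'^{\,\theta})(z+r\,\cdot)+r^{2sp}V^p\big], \tag{6.3}$$
$$\mathcal F(u',\theta)=r^\alpha G_\Omega\Big[\lambda^{\alpha/2}\int_SJ(\Psi_\theta(\cdot)-z-r\zeta)V(\zeta)\,d\zeta\Big]. \tag{6.4}$$

By the implicit function theorem, (6.3) determines $V$ near $f(z)\tau_S$ as a smooth function of $(u',\theta)$ near $(u,0)$. Its derivatives are bounded uniformly for small $r$. So (6.4) takes the form $\mathcal F=r^\alpha\mathcal H_r$, with $\mathcal H_r$ bounded in $C^3$.

Fix a bounded right inverse $\mathsf R$ of $D\mathcal F(u,0)$. The contraction principle gives a solution
$$(u_r,\theta_r)=(u,0)+r^\alpha\mathsf R\,\mathcal H_r(u,0)+O(r^{2\alpha}). \tag{6.5}$$

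This is a solution of (P) in a larger cluster. The linearization of (6.3) in $V$ is invertible, and $D(\mathcal F-r^\alpha\mathcal H_r)(u_r,\theta_r)$ is onto for small $r$. Hence the new pair is regular. The kernel of its linearized equation is isomorphic to the kernel of
$$A_r=D_{u'}(\mathcal F-r^\alpha\mathcal H_r)(u_r,\theta_r)=A+O(r^\alpha).$$
By minimality, $\dim\ker A_r\ge\dim\ker A$.

*Step 2: a consequence of minimality.* Split $E=\ker A\oplus E_1$. The $E_1$-component of any $v'\in\ker A_r$ is $O(r^\alpha\|v'\|)$. So the projection $\ker A_r\to\ker A$ is injective, and therefore onto. Thus there is $v_r\in\ker A_r$ with $v_r=v+O(r^\alpha)$. Since $\ell_v\circ A=0$, we obtain
$$\ell_v((A_r-A)v)=O(r^{2\alpha}).$$

Expand $A_r$ using (6.5) and divide by $r^\alpha$. The result is
$$\int_S\dot V_r(\zeta)\dot f(z+r\zeta)\,d\zeta-\int_SV_r(\zeta)\psi(z+r\zeta)\,d\zeta=O(r^\alpha). \tag{6.6}$$
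Here
$$V_r=G_S[f(z+r\cdot)+r^{2sp}V_r^p],\qquad\dot V_r=G_S[\dot f(z+r\cdot)+pr^{2sp}V_r^{p-1}\dot V_r],$$
and
$$\psi(x)=\ell_v\Big(D^2\mathcal F(u,0)\big[(v,0),\ \mathsf R\,G_\Omega J(\cdot-x)\big]\Big).$$
The function $\psi$ is continuous outside $\overline\Omega$ and does not depend on $z$, $r$ or $S$.

Letting $r\to0$ in (6.6) gives $\dot f^2=f\psi$ at every $z\notin\overline\Omega$. Put $q=\dot f/f$, so that $\psi=q^2f$.

*Step 3: the next order.* Write $x=z+r\zeta$ and $x'=z+r\zeta'$. By the symmetry of $G_S$, the terms $G_S[f(z+r\cdot)]$ and $G_S[\dot f(z+r\cdot)]$ contribute to the left side of (6.6) exactly
$$-\frac12\iint G_S(\zeta,\zeta')f(x)f(x')\,(q(x)-q(x'))^2\,d\zeta\,d\zeta' .$$
In the nonlinear terms we use $V_r\to f(z)\tau_S$ and $\dot V_r\to\dot f(z)\tau_S$. Since $\alpha>2$, (6.6) becomes, at the point $z$,
$$-\frac{r^2}2f^2\,\mathcal Q_S(\nabla q)+(p-1)\,r^{2sp}f^{p+1}q^2\int\tau_S^{p+1}=o(r^2+r^{2sp}), \tag{6.7}$$
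where
$$\mathcal Q_S(\xi)=\iint G_S(\zeta,\zeta')\,(\xi\cdot(\zeta-\zeta'))^2\,d\zeta\,d\zeta'$$
is a positive definite quadratic form.

If $sp<1$, then (6.7) gives $q\equiv0$. If $sp>1$, it gives $\nabla q\equiv0$.

If $sp=1$, it shows that $\mathcal Q_S(\nabla q(z))$ does not change when $S$ is rotated. This again forces $\nabla q(z)=0$, provided $\mathcal Q_S$ is not a multiple of $|\xi|^2$ for some $S$.

To find such an $S$, take two unit balls whose centres differ by $Le$, where $|e|=1$ and $L$ is large. By (F1), on each ball $G_S$ differs from that ball's Green function by $O(L^{-\alpha})$. Also by (F1), the integral of $G_S$ over pairs of points in different balls is comparable to $L^{-\alpha}$. So for a unit vector $e'\perp e$,
$$\mathcal Q_S(e)-\mathcal Q_S(e')\ge cL^{2-\alpha}-CL^{-\alpha}>0.$$

In every case, $q$ equals a constant $q_0$ on some ball outside $\overline\Omega$. On that ball both $v-q_0u$ and $P(v-q_0u)$ vanish. By (F5), $v=q_0u$. But $Au=(1-p)u\ne0$ and $Av=0$, so $v=0$. This contradiction shows that $\ker A=0$. ∎

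## 7. Proofs of Theorem 1 and Corollary 2

Let $\Omega$ be a smooth bounded open set and let $\Omega_n$ be arbitrary open sets. Write $\Omega_n\to\Omega$ if every compact subset of $\Omega$ lies in $\Omega_n$ for large $n$, and $|(\Omega_n\setminus\Omega)\cap B|\to0$ for every ball $B$.

**Lemma 11.** Suppose $\Omega_n\to\Omega$ and $u$ is a nondegenerate solution in $\Omega$. Then for large $n$ there are nondegenerate solutions $u_n$ in $\Omega_n$ with $u_n\to u$ in $\dot H^s$.

*Proof.* Let $\Pi_n$ and $\Pi$ be the orthogonal projections of $\dot H^s$ onto $X_{\Omega_n}$ and $X_\Omega$. Any weak limit of $\Pi_nh$ lies in $X_\Omega$. Its difference from $h$ is orthogonal to $C_c^\infty(\Omega)$, which is dense in $X_\Omega$. Hence $\Pi_nh\rightharpoonup\Pi h$. The convergence is strong because $\|\Pi_nh\|^2=(\Pi_nh,h)$.

The map $\mathcal N(v)=\Gamma*v_+^p$ is $C^1$ on $\dot H^s$. Its derivative $\mathcal N'(u)$ is compact, since $u^{p-1}\in L^{N/(2s)}$. By nondegeneracy, $\mathsf A=I-\Pi\mathcal N'(u)$ is invertible. Moreover, $\Pi_n\mathcal N'(u)\to\Pi\mathcal N'(u)$ in norm, and $\Pi_n\mathcal N(u)\to u$.

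So for large $n$ the map $v\mapsto v-\mathsf A^{-1}(v-\Pi_n\mathcal N(v))$ is a contraction of a fixed small ball around $u$. Its fixed points $u_n=\Pi_n\mathcal N(u_n)$ converge to $u$, and $I-\Pi_n\mathcal N'(u_n)$ is invertible. Since $u_n\ne0$, the weak and strong maximum principles give $u_n>0$ in $\Omega_n$. ∎

**Proof of Theorem 1.** Let $\Omega_*$ be the cluster of Proposition 10. After shrinking $\mathcal U$, we may assume that $\mathcal U\setminus\overline D$ is connected. Choose distinct points $x_1,\dots,x_m$ in this set, and put
$$D_\lambda=D\cup\bigcup_j(x_j+\lambda\Omega_*).$$
For each $j$ we have $\lambda^{-1}(D_\lambda-x_j)\to\Omega_*$ as $\lambda\to0$. By Lemma 11 and scale invariance, $D_\lambda$ carries $m$ nondegenerate solutions for small $\lambda$. They are distinct because they concentrate at different points. Fix such a $\lambda$.

The components of $D_\lambda$ other than $D$ are finitely many smoothly embedded balls, with disjoint closures in $\mathcal U\setminus\overline D$. Since $N\ge2$, one of them can be joined to $\partial D\cap\mathcal U$ by an arc in $\mathcal U$ that avoids the others. Thicken the arc to a thin tube and smooth the junctions.

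The union of $D$, the tube and that ball is a boundary connected sum of $D$ with a ball. It is therefore the image of $D$ under a diffeomorphism that is compactly supported in $\mathcal U$ and fixes the other balls. By Lemma 11, the $m$ nondegenerate solutions persist if the tube is thin enough.

Repeating this for each remaining ball produces $\Phi(D)$. If no suitable $\delta_0$ existed, there would be open sets $\Omega_n\to\Phi(D)$ with fewer than $m$ nondegenerate solutions. This contradicts Lemma 11. ∎

**Proof of Corollary 2.** (a) Take a smooth domain $D$, diffeomorphic to a ball, that satisfies (1.1) and $\overline D\subset\{R_0<|x|<R_3\}$. A slightly enlarged shell with a smoothed tunnel will do. Apply Theorem 1 with $\mathcal U\subset\{R_2<|x|<R_3,\ x_N<0\}$.

(b) Let $\Omega_0$ be a ball and fix $x_*\in\partial\Omega_0$. We choose inductively balls $\mathcal U_n$ that are centred on $\partial\Omega_0$, converge to $x_*$, and have disjoint closures not containing $x_*$.

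Given $\mathcal U_n$, Theorem 1 provides a diffeomorphism $\Phi_n$ supported in $\mathcal U_n$ such that $\Omega_n=\Phi_n(\Omega_{n-1})$ carries $n$ solutions, with a stability radius $\delta_n$. We then require the radius of $\mathcal U_{n+1}$ to be less than $\min_{j\le n}\delta_j$.

Let $\Phi$ equal $\Phi_n$ on each $\mathcal U_n$ and the identity elsewhere. It is a homeomorphism of $\mathbb R^N$ and a diffeomorphism away from $x_*$. For every $n$, the domain $\Phi(\Omega_0)$ differs from $\Omega_n$ only within distance $\delta_n$ of $\partial\Omega_n$. It therefore carries at least $n$ solutions for every $n$. ∎
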